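\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\lcf}{[\![}
\newcommand{\rcf}{]\!]}

\begin{document}
\title{The Leibniz algebroid of a Nambu-Poisson manifold by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ib\'a\~nez, de Le\'on, Marrero and Padr\'on proved that the $(n-1)$-forms on a Nambu-Poisson manifold of order $n\geq 3$ are the sections of a Leibniz algebroid. We give a short self-contained proof, in which the structure theory of Nambu-Poisson tensors is replaced by the inequality $\binom{2n}{n-1}>2n$. The modular class comes out of the same computation.
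\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification} (2020): 53D17, 17A32, 15A75.

{\it Key words and phrases}: Nambu-Poisson manifolds, Leibniz algebroids, Pl\"ucker relations, modular class.
\end{quote}

\section{Introduction}

The cotangent bundle of a Poisson manifold is a Lie algebroid, and several invariants of the manifold, among them Weinstein's modular class \cite{We}, belong to the cohomology of this algebroid. The construction needs only the Jacobi identity and Cartan calculus. In particular, it does not depend on any local description of the Poisson tensor.

Nambu-Poisson manifolds, axiomatized by Takhtajan \cite{T} after Nambu \cite{Nam}, carry a bracket of $n$ functions defined by an $n$-vector field $\Lambda$. For $n\geq 3$, Ib\'a\~nez, de Le\'on, Marrero and Padr\'on \cite[Theorem 3.6]{ILMP} showed that the contraction $\#\alpha=i(\alpha)\Lambda$ and the bracket
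\[
\lcf\alpha,\beta\rcf=\Lie_{\#\alpha}\beta+(-1)^n\langle d\alpha,\Lambda\rangle\,\beta
\]
make $\ext^{n-1}T^*M$ a Leibniz algebroid. Their proof rests on the local structure theorem \cite{AG,G,ILMM,MVV,Nak}, by which $\Lambda=\partial_1\wedge\dots\wedge\partial_n$ in suitable coordinates near any point where $\Lambda\neq0$. That theorem is also used in \cite{BS} for a second bracket, due to Hagiwara \cite{H}. Versions over a Lie algebroid appear in \cite{DGM,Wa}.

The difficulty lies in the Pl\"ucker relation
\begin{equation}\label{pl}
\#\alpha\wedge\Lambda=0 ,
\end{equation}
which every proof must establish in some form (Remark \ref{rem}). It says that $\Lambda$ is pointwise decomposable, a fact conjectured by Takhtajan, proved in \cite{AG,G}, and traced back in \cite{B,MV} to Weitzenb\"ock \cite{Wz}. Nakanishi's proof \cite{Nak}, reproduced in \cite{V}, straightens $n$ commuting Hamiltonian vector fields and then eliminates the remaining components of $\Lambda$. The shortest proof we know is that of Michor and Vaisman \cite{MV}. They deduce from Takhtajan's quadratic identity and the Pl\"ucker criterion that all contractions $i_\xi\Lambda$ are decomposable. They then prove that this forces $\Lambda$ to be decomposable, by expanding it in an adapted basis and removing first the mixed terms and then the transverse one. A lemma of Grabowski and Marmo \cite{GM} on families of decomposable multivectors can be used for this second step instead.

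In this paper we prove (\ref{pl}) directly. Its left side is a tensor with $2n$ covector arguments, and the quadratic identity says exactly that this tensor is alternating. If it were nonzero, it would be a volume element on some $2n$-dimensional space $W$ of covectors, and $\#$ would embed $\ext^{n-1}W$ in $W^*$. For $n\geq3$ the dimensions do not allow this. The argument uses no normal form, no adapted basis and no criterion for decomposability, and it treats the zeros of $\Lambda$ like all other points.

We have not found this argument in the literature. The closest observation is due to Eastwood and Michor \cite{EM}, who note that a $4$-vector $P$ is decomposable if and only if $P_{[abcd}P_{ef]gh}$ is totally skew-symmetric; they derive this from the result of \cite{MV}. The way we obtain the quadratic identity, by squaring a Hamiltonian function, is standard (see \cite{T,V,Wa}). The passage from Proposition \ref{conf} to the main theorem follows \cite{ILMP}, except that we compute (\ref{coc}) directly instead of cancelling a factor $\Lambda$.

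The complete proof consists of Lemma \ref{key}, Proposition \ref{conf} and Theorem \ref{main}. After it we recover two further results of \cite{ILMP}, again without a normal form: the determination of the cases in which the bracket is skew-symmetric, and the existence of the modular class.

\section{Preliminaries}

Throughout, $M$ is a smooth manifold of dimension $m$, and $3\leq n\leq m$.

\subsection{Nambu-Poisson tensors}

Forms and multivectors are paired by $\langle\xi_1\wedge\dots\wedge\xi_k,P\rangle=P(\xi_1,\dots,\xi_k)$. The interior products $i_\xi$ and $i_X$ act on the first argument, so that $\langle\omega,X\wedge P\rangle=\langle i_X\omega,P\rangle$. For a function $f$, a vector field $X$ and a multivector field $P$ we have
\begin{equation}\label{fX}
\Lie_{fX}P=f\Lie_XP-X\wedge i_{df}P ,
\end{equation}
since both sides are derivations in $P$ which agree on functions and on vector fields.

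An $n$-vector field $\Lambda$ defines a bracket $\{f_1,\dots,f_n\}=\Lambda(df_1,\dots,df_n)$ and a bundle map $\#:\ext^{n-1}T^*M\to TM$, with $\langle\xi,\#\alpha\rangle=\langle\alpha\wedge\xi,\Lambda\rangle$. The vector fields $X_{f_1\dots f_{n-1}}=\#(df_1\wedge\dots\wedge df_{n-1})$ are called {\it Hamiltonian}. One calls $(M,\Lambda)$ a {\it Nambu-Poisson manifold of order $n$} if they are derivations of the bracket. This is the {\it fundamental identity}, and it reads
\begin{equation}\label{FI}
\Lie_X\Lambda=0\quad\mbox{for every Hamiltonian vector field }X.
\end{equation}

For $\alpha\in\Omega^{n-1}(M)$ we put
\[
c(\alpha)=(-1)^n\langle d\alpha,\Lambda\rangle\in C^\infty(M).
\]
Moving $df$ across $\alpha$ gives
\begin{equation}\label{sign}
(-1)^n\langle df\wedge\alpha,\Lambda\rangle=-\#\alpha(f).
\end{equation}

\subsection{Leibniz algebras}

A {\it Leibniz algebra} \cite{L} is a real vector space with a bilinear bracket such that
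\[
\lcf a,\lcf b,e\rcf\rcf-\lcf b,\lcf a,e\rcf\rcf=\lcf\lcf a,b\rcf,e\rcf .
\]
In terms of the left multiplications $D_a=\lcf a,\cdot\,\rcf$, the condition is $[D_a,D_b]=D_{\lcf a,b\rcf}$.

\section{The Leibniz algebroid of a Nambu-Poisson manifold}

\begin{definition}[\cite{ILMP}]
A {\it Leibniz algebroid} is a vector bundle $E\to M$, with a Leibniz algebra bracket on $\Gamma(E)$ and a bundle map $\varrho:E\to TM$, such that
\[
\varrho\lcf s,t\rcf=[\varrho s,\varrho t],\qquad
\lcf s,ft\rcf=f\lcf s,t\rcf+(\varrho s)(f)\,t
\]
for all $s,t\in\Gamma(E)$ and $f\in C^\infty(M)$. It is a {\it Lie algebroid} if the bracket is skew-symmetric.
\end{definition}

From now on $(M,\Lambda)$ is a Nambu-Poisson manifold of order $n\geq3$. By (\ref{fX}) and (\ref{FI}), every Hamiltonian vector field $X$ and every function $f$ satisfy
\begin{equation}\label{basic}
\Lie_{fX}\Lambda=-X\wedge i_{df}\Lambda=i_{df}(X\wedge\Lambda)-X(f)\Lambda .
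\end{equation}
We will use this formula twice.

\begin{lemma}\label{key}
For every $\alpha\in\Omega^{n-1}(M)$ we have $\#\alpha\wedge\Lambda=0$.
\end{lemma}

\begin{proof}
In (\ref{basic}) take $X=X_{f_1\dots f_{n-1}}$ and $f=f_{n-1}$. Then $X(f)=0$, and $fX$ is the Hamiltonian vector field of $f_1,\dots,f_{n-2},f^2/2$. Hence
\begin{equation}\label{quad}
i_{df_{n-1}}(X_{f_1\dots f_{n-1}}\wedge\Lambda)=0 .
\end{equation}
Fix $x\in M$, and for $\xi_1,\dots,\xi_{2n}\in T_x^*M$ set
\[
S(\xi_1,\dots,\xi_{2n})=\big\langle\xi_n\wedge\dots\wedge\xi_{2n},\ \#(\xi_1\wedge\dots\wedge\xi_{n-1})\wedge\Lambda\big\rangle .
\]
We must show that $S=0$. This multilinear form vanishes whenever $\xi_j=\xi_{j+1}$: for $j=n-1$ by (\ref{quad}), and for the other $j$ trivially. So $S$ is alternating. Regarded as a linear form on $\ext^{2n}T_x^*M$, it satisfies
\[
S(\alpha\wedge\beta)=\langle i_{\#\alpha}\beta,\Lambda\rangle
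\qquad\mbox{for }\alpha\in\ext^{n-1}T^*_xM,\ \ \beta\in\ext^{n+1}T^*_xM .
\]

It remains to evaluate $S$ on linearly independent covectors $\xi_1,\dots,\xi_{2n}$. Let $W$ be their span. Since $n\geq3$,
\[
\dim\ext^{n-1}W=\binom{2n}{n-1}\geq\binom{2n}{2}>2n=\dim W^*,
\]
so there is a nonzero $\alpha\in\ext^{n-1}W$ such that $\#\alpha$ annihilates $W$. The wedge product $\ext^{n-1}W\times\ext^{n+1}W\to\ext^{2n}W$ is nondegenerate, so $\xi_1\wedge\dots\wedge\xi_{2n}=\alpha\wedge\beta$ for some $\beta\in\ext^{n+1}W$. Then $i_{\#\alpha}\beta=0$, and therefore $S(\xi_1,\dots,\xi_{2n})=0$.
\end{proof}

\begin{proposition}\label{conf}
For every $\alpha\in\Omega^{n-1}(M)$ we have $\Lie_{\#\alpha}\Lambda=c(\alpha)\Lambda$.
\end{proposition}

\begin{proof}
Both sides are additive and local in $\alpha$, so we may assume that $\alpha=f\,df_1\wedge\dots\wedge df_{n-1}$. Then $\#\alpha=fX$ with $X=X_{f_1\dots f_{n-1}}$. By (\ref{basic}) and Lemma \ref{key}, $\Lie_{\#\alpha}\Lambda=-X(f)\Lambda$. By (\ref{sign}), $c(\alpha)=-X(f)$.
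\end{proof}

\begin{definition}
For $\alpha\in\Omega^{n-1}(M)$, let $D_\alpha$ be the operator
\[
D_\alpha\omega=\Lie_{\#\alpha}\omega+c(\alpha)\,\omega
\]
on forms of any degree. The {\it bracket} of $\alpha,\beta\in\Omega^{n-1}(M)$ is $\lcf\alpha,\beta\rcf=D_\alpha\beta$.
\end{definition}

This is the bracket displayed in the Introduction.

\begin{theorem}\label{main}
For every Nambu-Poisson manifold $(M,\Lambda)$ of order $n\geq3$, the bundle $\ext^{n-1}T^*M$, with the bracket $\lcf\;,\;\rcf$ and the anchor $\#$, is a Leibniz algebroid.
\end{theorem}

\begin{proof}
The rule
\begin{equation}\label{right}
D_\alpha(f\omega)=fD_\alpha\omega+\#\alpha(f)\,\omega
\end{equation}
is immediate. Next, apply $\Lie_{\#\alpha}$ to the contractions of $\Lambda$ with $\beta\in\Omega^{n-1}(M)$ and with $d\beta$. Lie derivatives obey the product rule for contractions, so Proposition \ref{conf} gives
\begin{equation}\label{anchor}
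[\#\alpha,\#\beta]=\#(D_\alpha\beta),\qquad
\#\alpha(c(\beta))=(-1)^n\langle D_\alpha d\beta,\Lambda\rangle .
\end{equation}
The first equality is the condition on the anchor. Now pair the identity
\[
d(D_\alpha\beta)=D_\alpha d\beta+d(c(\alpha))\wedge\beta
\]
with $(-1)^n\Lambda$. By the second equality in (\ref{anchor}) and by (\ref{sign}),
\begin{equation}\label{coc}
c(\lcf\alpha,\beta\rcf)=\#\alpha(c(\beta))-\#\beta(c(\alpha)).
\end{equation}
Consequently, on forms of any degree,
\begin{equation}\label{rep}
[D_\alpha,D_\beta]=\Lie_{[\#\alpha,\#\beta]}+\#\alpha(c(\beta))-\#\beta(c(\alpha))=D_{\lcf\alpha,\beta\rcf}.
\end{equation}
In degree $n-1$ this is the Leibniz identity.
\end{proof}

\begin{remark}\label{rem}
(i) Lemma \ref{key} cannot be bypassed. For an arbitrary $n$-vector field $\Lambda$, the anchor condition is equivalent to the formula of Proposition \ref{conf}. Taking $\alpha=df_1\wedge\dots\wedge df_{n-1}$ in that formula gives (\ref{FI}). Taking $\alpha=f\,df_1\wedge\dots\wedge df_{n-1}$ and comparing with (\ref{basic}) then gives $i_{df}(X_{f_1\dots f_{n-1}}\wedge\Lambda)=0$ for all $f$, which is (\ref{pl}).

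(ii) The hypothesis $n\geq3$ enters only through the dimension count. For $n=2$ the two dimensions are equal, and $S=\frac12\Lambda\wedge\Lambda$ need not vanish.
\end{remark}

The remaining results are not needed for Theorem \ref{main}. They use the behaviour of $D_\alpha$ under rescaling of $\alpha$. We have $c(f\alpha)=fc(\alpha)-\#\alpha(f)$ by (\ref{sign}), and $\Lie_{fX}\omega=f\Lie_X\omega+df\wedge i_X\omega$, so
\begin{equation}\label{left}
D_{f\alpha}\omega=fD_\alpha\omega-i_{\#\alpha}(df\wedge\omega).
\end{equation}

The next statement is proved in \cite[Theorem 3.8]{ILMP} for oriented $M$. We keep the argument given there for sufficiency, and obtain necessity from another dimension count.

\begin{theorem}
Suppose that $\Lambda$ is not identically zero. The algebroid of Theorem \ref{main} is a Lie algebroid if and only if $n=m$.
\end{theorem}

\begin{proof}
Let $n=m$ and $\sigma=\lcf\alpha,\beta\rcf+\lcf\beta,\alpha\rcf$. By (\ref{anchor}), $\#\sigma=0$. As $\#$ is injective wherever $\Lambda\neq0$, the form $\sigma$ vanishes on the support of $\Lambda$. Off the support, the bracket itself vanishes.

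Conversely, let the bracket be skew-symmetric. Comparing (\ref{left}) with (\ref{right}) gives $i_{\#\alpha}(df\wedge\beta)=\#\beta(f)\,\alpha$ for all $\alpha,\beta\in\Omega^{n-1}(M)$ and all $f$. At a point $x$ with $\Lambda(x)\neq0$, choose $\beta$ and $f$ with $\#\beta(f)(x)=1$. The identity then shows that $\#$ is injective at $x$, so $\binom{m}{n-1}\leq m$. Since $2\leq n-1\leq m-1$, this forces $n=m$.
\end{proof}

\section{The modular class}

In the Leibniz cohomology of the algebroid with coefficients in $C^\infty(M)$, a {\it $1$-cocycle} is a linear map $\mu:\Omega^{n-1}(M)\to C^\infty(M)$ such that
\[
\mu(\lcf\alpha,\beta\rcf)=\#\alpha(\mu(\beta))-\#\beta(\mu(\alpha)).
\]
The {\it coboundaries} are the maps $\alpha\mapsto\#\alpha(h)$ with $h\in C^\infty(M)$. Applying the operators $D_\alpha$ to a volume form yields \cite[Theorem 4.8]{ILMP}.

\begin{theorem}
Let $\nu$ be a volume form on $M$, and define $\Mod_\nu(\alpha)\in C^\infty(M)$ by $D_\alpha\nu=\Mod_\nu(\alpha)\nu$. Then:
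\begin{enumerate}
\item[(i)] $\Mod_\nu$ is an $(n-1)$-vector field, and
$\Lie_{X_{f_1\dots f_{n-1}}}\nu=\Mod_\nu(df_1\wedge\dots\wedge df_{n-1})\,\nu$;
\item[(ii)] $\Mod_\nu$ is a $1$-cocycle;
\item[(iii)] its cohomology class is the same for all volume forms.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $df\wedge\nu=0$, formula (\ref{left}) shows that $\Mod_\nu$ is $C^\infty(M)$-linear. Moreover, $D_\alpha=\Lie_{\#\alpha}$ when $\alpha$ is closed.

(ii) Apply (\ref{rep}) to $\nu$ and use (\ref{right}).

(iii) If $g$ is a nowhere vanishing function, then (\ref{right}) gives $\Mod_{g\nu}(\alpha)=\Mod_\nu(\alpha)+\#\alpha(\log|g|)$.
\end{proof}

The class of $\Mod_\nu$ is the {\it modular class} of $(M,\Lambda)$ introduced in \cite{ILMP}.

\end{document}
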